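\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\CGap}{\operatorname{CGap}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\TCE}{T_{\mathrm{CE}}}
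\newcommand{\TCCE}{T_{\mathrm{CCE}}}
\newcommand{\TNE}{T_{\mathrm{NE}}}

\title{The Sample Complexity of Testing Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many independent samples of play are needed to test whether
the players of a known game follow a correlated equilibrium (CE). With $n$
players and $m$ actions each, \citet{bbp13,bbp17} showed that the empirical
distribution of $O((m\log m+\log n)/\eps^2)$ samples separates an equilibrium
from a distribution that is not an $\eps$-equilibrium. It was not known whether
a different test could use far fewer. We prove that none can: the sample
complexity is
\[
  \Theta\left(\frac{m\log m+\log n}{\eps^2}\right),
\]
and the first term is necessary already in two-player zero-sum games. The proof
takes the random-sign norming argument of \citet{sjfr26} from linear forms to
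polynomials of logarithmic degree. The same argument gives $n$-player games with
two actions in which every $\eps$-approximate coarse correlated equilibrium has
support $\Omega(\log n/\eps^2)$. This is tight, and removes a factor
$\log(1/\eps)$ from the bound of \citet{bolzano26}.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a correlated equilibrium \citep{aumann74}, a mediator draws an action profile
and tells each player their own part of it, and no player gains by replacing
the recommended action with a function of that action. A broad family of
learning rules leads to this outcome \citep{fv97,hm00}. Approximate correlated
equilibria are also cheap to reach and to describe. At any fixed accuracy, two
players with $m$ actions can learn one in $\operatorname{polylog}(m)$ rounds
\citep{pr24,ddfg24}, and one always exists on $O(\log^2m)$ profiles
\citep{bbp13}, a bound that \citet{sjfr26} recently proved optimal. This paper
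asks whether they are also cheap to recognize. Suppose that an observer knows
the payoffs and sees independent draws from the joint distribution of play.
\emph{How many draws are needed to decide whether that distribution is a
correlated equilibrium?}

The question comes from the work of \citet{bbp13,bbp17}, which builds on the
sampling arguments of \citet{althofer94} and \citet{lmm03}. For Nash equilibria
and coarse correlated equilibria (CCE) of $n$-player games, they showed that
$O(\log m+\log n)$ samples suffice at fixed accuracy. For CE, a union bound over
the $m^m$ swap functions of each player gives $O((m\log m+\log n)/\eps^2)$. They
also exhibited a CE whose empirical distribution is far from equilibrium until
$\Omega(m)$ samples have been drawn.

That example limits the empirical distribution, but it does not limit other
tests. A test outputs one bit and need not reconstruct an equilibrium, and in
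distribution testing this freedom usually helps. For instance, in the simplest
case the swap regret is the $\ell_1$ distance between two measures on $m$
points. At fixed accuracy, such a distance can be estimated from $O(m/\log m)$
samples, although the empirical estimate needs $\Omega(m)$ \citep{vv11,jhw18}.
For arbitrary tests of correlated equilibrium, we know of no lower bound in the
literature beyond the birthday scale $\sqrt m$. Thus two gaps remained, a
logarithmic one for the empirical distribution and a polynomial one for testing.

We close both. To state the result, write $\Gap_G(\mu)$ for the largest expected
gain that a player of the game $G$ can obtain under $\mu$ by applying a swap
function. An \emph{$\eps$-test} must accept with probability at least $2/3$ when
$\Gap_G(\mu)=0$, and reject with probability at least $2/3$ when
$\Gap_G(\mu)>\eps$. Let $\TCE(n,m,\eps)$ be the number of samples that the best
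test needs in the worst $n$-player $m$-action game with payoffs in $[0,1]$.
Define $\TCCE$ and $\TNE$ in the same way for coarse correlated and Nash
equilibria.

\begin{theorem}\label{thm:main}
For all $n,m\ge2$ and $0<\eps\le1/14$,
\[
  \TCE(n,m,\eps)=\Theta\left(\frac{m\log m+\log n}{\eps^2}\right),
\]
while $\TCCE(n,m,\eps)$ and $\TNE(n,m,\eps)$ are both
$\Theta((\log m+\log n)/\eps^2)$. The implied constants are universal.
\end{theorem}

The upper bounds are the sampling bounds of Babichenko, Barman and Peretz. Our
contribution is the lower bounds, which apply to every test regardless of its
running time. The dependence on $m$ is attained by one two-player zero-sum game
for all $\eps$ at once. The theorem also determines when the empirical
distribution reaches equilibrium.

\begin{corollary}\label{cor:empirical}
Let $K(n,m,\eps)$ be the least $K$ with the following property: for every
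$k\ge K$ and every CE of every $n$-player $m$-action game, the empirical
distribution of $k$ samples is an $\eps$-CE with probability at least $2/3$. If
$\max\{n,m\}$ is sufficiently large and $\eps\le1/28$, then
$K(n,m,\eps)=\Theta((m\log m+\log n)/\eps^2)$.
\end{corollary}

Our method answers a second question from the same line of work. Sampling shows
that every game has an $\eps$-CCE on $O((\log m+\log n)/\eps^2)$ profiles.
\citet{bbp13} asked whether the dependence on $n$ is necessary, already with two
actions. \citet{ab17} proved that it is for constant $\eps$. \citet[Theorem
18]{bolzano26} obtained $k=\Omega(\log n/(\eps^2\log(1/\eps)))$ for equilibria
that are uniform on a multiset of $k$ profiles. We prove the tight bound and
allow arbitrary probabilities. Here $\CGap$ is the gap with respect to constant
deviations.

\begin{theorem}\label{thm:support}
There is a universal $c>0$ such that for every sufficiently large $n$, some
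$n$-player game $G$ with two actions per player has the following property. For
every $1\le k\le\sqrt n$, each distribution $\mu$ supported on at most $k$
profiles satisfies
\[
  \CGap_G(\mu)\ge c\min\left\{1,\sqrt{\frac{\log n}{k}}\right\}.
\]
Hence, for fixed $m\ge2$ and $n^{-1/4}\sqrt{\log n}\le\eps\le c/2$, the
worst-case support sizes of $\eps$-CCE and of $\eps$-CE are both
$\Theta(\log n/\eps^2)$.
\end{theorem}

We do not determine the support size of $\eps$-CE when $n$ and $m$ grow
together. Section~\ref{sec:overview} describes the constructions and derives the
results from a few key statements, which are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. Logarithms are natural unless a base is shown. For
distributions $P,Q$ on a countable set, let
$\chi^2(Q\|P)=\sum_yQ(y)^2/P(y)-1$. We use the standard facts that
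$\TV(P,Q)\le\frac12\sqrt{\chi^2(Q\|P)}$ and that $1+\chi^2$ is multiplicative
over independent coordinates.

\paragraph{Approximate Equilibria and Tests}
A game $G$ has payoff functions $u_i:[m]^n\to[0,1]$ for $i\in[n]$. For a
distribution $\mu$ on $[m]^n$ and a swap function $f:[m]\to[m]$, put
\[
  \Reg_{i,f}(\mu)=\E_{a\sim\mu}\bigl[u_i(f(a_i),a_{-i})-u_i(a)\bigr].
\]

\begin{definition}
Let $\Gap_G(\mu)$ be the maximum of $\Reg_{i,f}(\mu)$ over all $i$ and $f$, and
let $\CGap_G(\mu)$ be the maximum over all $i$ and all constant $f$. We call
$\mu$ an $\eps$-CE if $\Gap_G(\mu)\le\eps$, and an $\eps$-CCE if
$\CGap_G(\mu)\le\eps$. An $\eps$-Nash equilibrium is an $\eps$-CCE that is a
product distribution.
\end{definition}

Always $\CGap_G(\mu)\le\Gap_G(\mu)$, with equality for product distributions. An
$\eps$-test for one of these notions is a randomized procedure that knows $G$
and $\eps$ and receives a fixed number of independent samples from $\mu$. It
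must accept exact equilibria, and reject distributions that are not
$\eps$-equilibria, each with probability at least $2/3$. A test for Nash
equilibrium is promised that $\mu$ is a product. Our lower bounds persist when
we duplicate actions or add players with constant payoffs.

\paragraph{Polynomials on the Cube}
For $x\in\{\pm1\}^d$ and $S\subseteq[d]$, let $x^S=\prod_{j\in S}x_j$. Let
$\mathcal P_D$ be the span of the monomials $x^S$ with $1\le|S|\le D$, and let
$\norm{P}_2$ be the $L^2$ norm under the uniform distribution. A distribution
$\pi$ on $\{\pm1\}^d$ is \emph{$D$-wise uniform} if $\E_\pi[x^S]=0$ whenever
$1\le|S|\le D$.

Fix a constant $\gamma\in(0,1/2)$ with $\gamma\log(9e/\gamma)\le1/100$. In the
two-player construction, $m$ is larger than a universal constant and
\begin{equation}\label{eq:params}
  M=\lfloor m/2\rfloor,\qquad d=\lceil24\log m\rceil,\qquad
  D=\lceil\gamma d\rceil .
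\end{equation}

\section{Proof Sketch and Technical Overview}\label{sec:overview}

Let $A\in\{\pm1\}^{M\times d}$ have rows $A_1,\dots,A_M$. In the game $G_A$, the
row player has one \emph{bet} for each $r\in[M]$, and $m-M$ \emph{safe} actions.
The column player has the actions $(j,\sigma)\in[d]\times\{\pm1\}$, and $m-2d$
copies of an action $\circ$. Set
\[
  W(\text{safe},\cdot)=0,\qquad W(r,(j,\sigma))=\sigma A_{rj},\qquad
  W(r,\circ)=-1 .
\]
The payoffs are $u_1=(1+W)/2$ and $u_2=(1-W)/2$, so the game is zero-sum up to
an additive constant.

Given $0<\theta\le1/2$ and $\xi\in\{\pm1\}^d$, define a distribution $q_\xi$ on
columns, using one fixed copy of $\circ$, by
\[
  q_\xi(j,\sigma)=\frac{1+\theta\sigma\xi_j}{(2+\theta)d},\qquad
  q_\xi(\circ)=\frac{\theta}{2+\theta}.
\]
Let $1\le b\le M$ and $\Xi=(\xi^1,\dots,\xi^b)$. The distribution $\mu_\Xi$
draws $\ell\in[b]$ uniformly, recommends the $\ell$-th safe action to the row
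player, and draws the column from $q_{\xi^\ell}$. The column player has no
regret, because all columns earn the same against a safe action. Against
$q_\xi$, bet $r$ has expected value
$\frac{\theta}{2+\theta}(2\ip{A_r}{\xi}/d-1)$ in $W$. A swap function chooses a
response for each $\ell$ separately, so
\begin{equation}\label{eq:gap}
  \Gap_{G_A}(\mu_\Xi)=\frac{\theta}{2(2+\theta)}\cdot\frac1b\sum_{\ell=1}^b
  \max\left\{0,\ \max_{r\in[M]}\frac{2\ip{A_r}{\xi^\ell}}{d}-1\right\}.
\end{equation}
If the $\xi^\ell$ are uniformly random, this is zero with high probability. If
each $\xi^\ell$ is a row of $A$, it is at least $\theta/6$. It therefore
suffices to draw rows of $A$ in a way that looks uniformly random through the
samples, for all $b$ recommendations at once.

\begin{remark}
Our starting point is the sparse norming theorem of \citet[Theorem
3.3]{sjfr26}. It says that a random sign matrix has a well-correlated row for
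every sparse nonnegative vector, and they apply it to each recommendation
separately. In our setting this principle says that every short sample can be
explained by some row. That defeats the empirical distribution. A general test,
however, can add up very small statistical discrepancies over $\Theta(m)$
recommendations. We therefore need the rows to imitate a uniform vector
\emph{exactly} in all moments up to order $\Theta(\log m)$. This is the reason
for passing from linear forms to polynomials.
\end{remark}

\subsection{Random Sign Matrices and Low-Degree Polynomials}\label{sec:norming}

The next theorem says that a random sign matrix detects every polynomial in
$\mathcal P_D$. Its proof, in Section~\ref{sec:pf-norming}, follows the plan of
\citet{sjfr26}: a one-sided tail bound from the Paley--Zygmund inequality,
followed by a net.

\begin{theorem}[Polynomial norming]\label{thm:norming}
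Let $m$ be sufficiently large, and let $A\in\{\pm1\}^{M\times d}$ have
independent uniform entries. With probability at least $1-\exp(-m^{3/4}/100)$,
every $P\in\mathcal P_D$ satisfies
\[
  \max_{r\in[M]}P(A_r)\ge\tfrac18\,3^{-D}\norm{P}_2 .
\]
On this event, some $D$-wise uniform distribution is supported on the rows of
$A$.
\end{theorem}

\citet{ah11} showed that random sets support distributions with limited
independence, also through hypercontractivity and separation. We include a proof
because we need $D$ proportional to $d$. A linear code of large dual distance
could serve as an explicit substitute. Independent signs show that almost every
$A$ is hard, and the same argument is used again in Section~\ref{sec:many}.

\subsection{Indistinguishability Bound}\label{sec:indist}

We next turn matching moments into matching samples, by the method of two priors
familiar from functional estimation \citep{vv11,wy16}. Draw $\Xi$ from a prior,
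draw a $\Poi(2k)$ number of independent samples from $\mu_\Xi$, and record how
often each profile occurs. Let $Q_0$ be the law of these counts when the
$\xi^\ell$ are independent and uniform. Let $Q_\pi$ be their law when the
$\xi^\ell$ are independent with distribution $\pi$.

\begin{lemma}[Indistinguishability]\label{lem:indist}
Let $c_1=e^{-2/\gamma}/4$. If $\pi$ is $D$-wise uniform and
$k\le c_1bd/\theta^2$, then $\TV(Q_0,Q_\pi)\le1/m$.
\end{lemma}

The proof is in Section~\ref{sec:pf-indist}. With this many samples, each
coordinate $\xi^\ell_j$ is seen through a channel that carries only a small
constant amount of information. The two priors differ only in parities of more
than $\gamma d$ coordinates, and the channel damps each such parity
exponentially in $d$. The resulting divergence is a large negative power of $m$,
so it stays small after we add it over all recommendations.

\subsection{Connecting the Pieces}\label{sec:connect}

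\begin{theorem}\label{thm:random}
There is a universal $c>0$ such that the following holds for all sufficiently
large $m$, with probability at least $1-\exp(-m^{3/4}/100)$ over $A$. For every
$0<\eps\le1/14$, each $\eps$-test for CE in $G_A$ uses at least
$cm\log m/\eps^2$ samples, and each $\eps$-test for CCE or Nash equilibrium in
$G_A$ uses at least $c\log m/\eps^2$ samples.
\end{theorem}

\begin{proof}
Fix $A$ in the event of Theorem~\ref{thm:norming}, and let $\pi$ be a $D$-wise
uniform distribution on its rows. Put $\theta=7\eps$. Take $b=M$ for CE, and
$b=1$ for the other two notions. When $b=1$, the distribution $\mu_\Xi$ is a
product, so~\eqref{eq:gap} also gives its coarse gap.

Under the prior $\pi$, equation~\eqref{eq:gap} gives a gap of at least
$\theta/6>\eps$. Under the uniform prior, Hoeffding's inequality gives
$\Prb[\ip{A_r}{\xi^\ell}>d/2]\le e^{-d/8}\le m^{-3}$ for every $r$ and $\ell$.
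So $\mu_\Xi$ is an exact equilibrium with probability at least $1-1/m$.

Let $k=\lfloor c_1bd/\theta^2\rfloor$, which is at least $100$ for large $m$.
Suppose that an $\eps$-test uses at most $k$ samples. Given the Poisson counts,
list the samples in uniformly random order and run the test on the first ones.
Reject if there are fewer than $k$, which by Chebyshev's inequality has
probability at most $2/k\le1/50$. Conditional on $\Xi$ and on their number, the
listed samples are independent draws from $\mu_\Xi$. The procedure therefore
accepts with probability at least $\frac23\cdot\frac{49}{50}(1-1/m)\ge0.6$ under
$Q_0$, and at most $1/3$ under $Q_\pi$. This contradicts
Lemma~\ref{lem:indist}. Hence more than $k=\Omega(b\log m/\eps^2)$ samples are
needed.
\end{proof}

The dependence on the number of players comes from a standard argument with one
biased coin among many, given in Section~\ref{sec:pf-indist}.

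\begin{lemma}\label{lem:players}
For $n,m\ge2$ and $0<\eps\le1/14$, each of $\TCE$, $\TCCE$ and $\TNE$ is at
least $\log n/(72\eps^2)$.
\end{lemma}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $m$, the lower bounds follow by taking the larger of the bounds in
Theorem~\ref{thm:random} and Lemma~\ref{lem:players}. For bounded $m$ we have
$m\log m=O(\log n)$, so Lemma~\ref{lem:players} alone suffices.

For completeness we recall the upper bounds. Let $\hat\mu$ be the empirical
distribution of $k$ samples. Each $\Reg_{i,f}(\hat\mu)$ is an average of $k$
independent variables in $[-1,1]$, so
\begin{equation}\label{eq:hoeffding}
  \Prb\bigl[\,|\Reg_{i,f}(\hat\mu)-\Reg_{i,f}(\mu)|>\eps/2\,\bigr]
  \le2e^{-k\eps^2/8}.
\end{equation}
For CE, take a union bound over the $nm^m$ pairs $(i,f)$ and accept when
$\Gap_G(\hat\mu)\le\eps/2$. For CCE and Nash equilibrium, use the $nm$ constant
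deviations and accept when $\CGap_G(\hat\mu)\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:empirical}]
The upper bound follows from~\eqref{eq:hoeffding}. For the lower bound, draw
$k=\max\{K,\lceil3/\eps^2\rceil\}$ samples and accept when
$\Gap_G(\hat\mu)\le\eps$. By the definition of $K$, a CE is accepted with
probability at least $2/3$. If $\Gap_G(\mu)>2\eps$, then Hoeffding's inequality
for one best deviation bounds the acceptance probability by
$e^{-k\eps^2/2}<1/3$. Thus $k\ge\TCE(n,m,2\eps)$. When $\max\{n,m\}$ is large,
the right-hand side exceeds $\lceil3/\eps^2\rceil$, and so
$K\ge\TCE(n,m,2\eps)$.
\end{proof}

\subsection{Sparse Equilibria with Many Players}\label{sec:many}

For Theorem~\ref{thm:support}, we arrange that each row of a random sign matrix
is enforced by its own player. Let
\[
  s=\lceil\log_2n\rceil,\qquad R=\lfloor n/s\rfloor,\qquad Y=\{\pm1\}^{s-1},
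\]
and let $A\in\{\pm1\}^{R\times Y}$. The game $H_A$ has $s$ teams of $R$ players,
and any remaining players have constant payoffs. Player $(t,r)$ chooses
$a_{t,r}\in\{\pm1\}$ and receives
\[
  u_{t,r}(a)=\frac{1-X_t\,A_{r,X_{-t}}}{2},\qquad\text{where}\quad
  X_t=\prod_{r'\in[R]}a_{t,r'}
\]
and $X_{-t}\in Y$ lists the products of the other teams. Products of actions
also appear in the payoffs of \citet{bolzano26}, who extract from an equilibrium
a family of vectors at large pairwise Hamming distance. We use norming in place
of that step.

For a distribution $\mu$, define $z^t\in\R^Y$ by
$z^t_y=\E_\mu[X_t\mathbf 1\{X_{-t}=y\}]$. Player $(t,r)$ earns
$\frac12-\frac12\ip{A_r}{z^t}$ under $\mu$. Changing this player's action flips
$X_t$ and leaves $X_{-t}$ unchanged. The payoffs of the two constant deviations
therefore sum to $1$, and one of them earns at least $1/2$. Hence
\begin{equation}\label{eq:cgap}
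  \CGap_{H_A}(\mu)\ge\tfrac12\max_{t\in[s]}\max_{r\in[R]}\ip{A_r}{z^t}.
\end{equation}
If $\mu$ is sparse, then so is every $z^t$. These vectors have signs, so we need
a signed version of sparse norming. We must also rule out that all of them
vanish by cancellation. Both statements are proved in
Section~\ref{sec:pf-many}.

\begin{lemma}[Signed sparse norming]\label{lem:signed}
There is a universal $c_2>0$ such that the following holds for all sufficiently
large $n$, with probability at least $1-\exp(-n^{2/3})$ over a uniformly random
$A$. For all $1\le k\le\sqrt n$ and all $z\in\R^Y$ with at most $k$ nonzero
entries,
\[
  \max_{r\in[R]}\ip{A_r}{z}\ge
  c_2\min\left\{1,\sqrt{\frac{\log n}{k}}\right\}\norm{z}_1 .
\]
\end{lemma}

\begin{lemma}\label{lem:entropy}
If $\mu$ is supported on at most $k$ profiles, then
$\sum_{t=1}^s(1-\norm{z^t}_1)\le\log_2k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
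Fix $A$ in the event of Lemma~\ref{lem:signed}, and let $\mu$ have support at
most $k\le\sqrt n$. Since $\log_2k\le s/2$, Lemma~\ref{lem:entropy} gives a team
$t$ with $\norm{z^t}_1\ge1/2$. This vector has at most $k$ nonzero entries.
Lemma~\ref{lem:signed} and~\eqref{eq:cgap} now give the first claim with
$c=c_2/4$.

For $\eps$ in the stated range, an $\eps$-CCE with support $k\le\sqrt n$ must
have $k\ge c^2\log n/\eps^2$. One with support $k>\sqrt n$ has
$k>\log n/\eps^2$. Every $\eps$-CE is an $\eps$-CCE, so it obeys the same
bounds. The matching upper bound follows by sampling from an exact CE and
applying~\eqref{eq:hoeffding}.
\end{proof}

\section{Detailed Proofs}\label{sec:proofs}

We first collect the tools. The Paley--Zygmund inequality states that
$\Prb[Z\ge\E Z/2]\ge(\E Z)^2/(4\E Z^2)$ for a nonnegative random variable $Z$
with $0<\E Z^2<\infty$. We also use two published results.

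\begin{lemma}[Bonami; see {\citealp[Section 9.1]{odonnell14}}]\label{lem:bonami}
If $P$ is a polynomial of degree at most $D$ on the uniform cube $\{\pm1\}^d$,
then $\E[P^4]\le9^D(\E[P^2])^2$.
\end{lemma}

\begin{lemma}[{\citealp[Lemma 3.2]{sjfr26}}, after \citealp{ms90}]\label{lem:tail}
There are universal constants $c_*,C_*>0$ and $p_0$ with the following property.
Let $z_1\ge\dots\ge z_N\ge0$, let $p_0\le p\le N$ be an integer, and put
$\kappa_p(z)=\sum_{j\le p}z_j+\sqrt p\,(\sum_{j>p}z_j^2)^{1/2}$. For uniform
$x\in\{\pm1\}^N$,
\[
  \Prb\bigl[\ip{x}{z}\ge c_*\kappa_p(z)\bigr]\ge e^{-C_*p}.
\]
\end{lemma}

The covering step is the same in both of our norming statements, so we isolate
it.

\begin{lemma}\label{lem:net}
Let $V$ be a $B$-dimensional normed space of real functions on a finite set,
such that $|v(x)|\le L\norm v$ for all $v\in V$ and all points $x$. Let
$x_1,\dots,x_M$ be independent copies of a random point $x$. Suppose that
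$\Prb[v(x)\ge\eta]\ge q$ for every unit vector $v$, where $\eta>0$. Then, with
probability at least $1-(1+4L/\eta)^Be^{-qM}$, every $v\in V$ satisfies
$\max_rv(x_r)\ge\eta\norm v/2$.
\end{lemma}

\begin{proof}
By the volume argument, the unit sphere of $V$ has an $\eta/(2L)$-net of size at
most $(1+4L/\eta)^B$. For a fixed point $w$ of the net, the probability that
$w(x_r)<\eta$ for all $r$ is at most $e^{-qM}$. Suppose that this happens for no
point of the net. Given a unit vector $v$, take a net point $w$ within distance
$\eta/(2L)$ and an index $r$ with $w(x_r)\ge\eta$. Then
$v(x_r)\ge\eta-L\norm{v-w}\ge\eta/2$. Scaling gives the claim for all $v$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:norming}}\label{sec:pf-norming}

\begin{proof}[Proof of Theorem~\ref{thm:norming}]
Let $P\in\mathcal P_D$ have $\norm P_2=1$. H\"older's inequality gives
$1=\E[P^2]\le(\E|P|)^{2/3}(\E[P^4])^{1/3}$, so $\E|P|\ge3^{-D}$ by
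Lemma~\ref{lem:bonami}. Since $\E P=0$, the positive part $P_+$ satisfies
$\E P_+\ge3^{-D}/2$, and clearly $\E[P_+^2]\le1$. The Paley--Zygmund inequality
yields
\begin{equation}\label{eq:polytail}
  \Prb\bigl[P(x)\ge\tfrac14\,3^{-D}\bigr]\ge\tfrac1{16}\,9^{-D}.
\end{equation}

The dimension of $\mathcal P_D$ is $B=\sum_{j=1}^D\binom dj\le(ed/D)^D$.
By~\eqref{eq:params} and the choice of $\gamma$,
\[
  9^DB\le(9e/\gamma)^{\gamma d+1}\le(9e/\gamma)\,e^{d/100}=O(m^{0.24}),
\]
which is at most $m^{1/4}$ for large $m$. The Cauchy--Schwarz inequality gives
$|P(x)|\le\sqrt B\,\norm P_2$ for all $x$. Apply Lemma~\ref{lem:net} with
$L=\sqrt B$, $\eta=3^{-D}/4$ and $q=9^{-D}/16$. We have
$4L/\eta=16\sqrt{9^DB}\le16m^{1/8}$ and $qM\ge m^{3/4}/48$. The failure
probability is therefore at most
\[
  \exp\bigl(m^{1/4}\log(17m^{1/8})-m^{3/4}/48\bigr)\le\exp(-m^{3/4}/100)
\]
for large $m$. This proves the norming inequality.

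For the last claim, let $\varphi(x)=(x^S)_{1\le|S|\le D}\in\R^B$. Suppose that
the origin lies outside the convex hull of $\varphi(A_1),\dots,\varphi(A_M)$. A
separating hyperplane then gives the coefficients of a polynomial
$P\in\mathcal P_D$ with $P(A_r)<0$ for all $r$, contrary to the norming
inequality. So some convex combination of the $\varphi(A_r)$ is zero. Its
weights define a $D$-wise uniform distribution on the rows.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:indist} and~\ref{sec:connect}}
\label{sec:pf-indist}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
Given $\Xi$, the counts of distinct profiles are independent Poisson variables.
The counts of the profiles $(\ell,\circ)$ have a law that does not depend on
$\Xi$, so we may discard them. Put
\[
  \tau=\frac{2k}{(2+\theta)bd}\le\frac{c_1}{\theta^2}.
\]
The pair of counts of $(\ell,(j,+1))$ and $(\ell,(j,-1))$ has law $P_+$ if
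$\xi^\ell_j=1$ and law $P_-$ if $\xi^\ell_j=-1$, where
\[
  P_\pm=\Poi(\tau(1\pm\theta))\otimes\Poi(\tau(1\mp\theta)).
\]

\emph{One coordinate.}
Let $P_0=(P_++P_-)/2$ and $g=(P_+-P_-)/(P_++P_-)$. Then $P_\pm=P_0(1\pm g)$ and
$\E_{P_0}[g]=0$. Put $\rho=\E_{P_0}[g^2]$. Since
$(\sqrt{P_+}+\sqrt{P_-})^2\le2(P_++P_-)$ pointwise,
\[
  \rho=\sum_y\frac{(P_+(y)-P_-(y))^2}{2(P_+(y)+P_-(y))}
  \le\sum_y\bigl(\sqrt{P_+(y)}-\sqrt{P_-(y)}\bigr)^2
  =2-2\sum_y\sqrt{P_+(y)P_-(y)}.
\]
For the two laws $\Poi(\lambda)$ and $\Poi(\lambda')$, the analogue of the last
sum equals $\exp(-(\sqrt\lambda-\sqrt{\lambda'})^2/2)$. Multiplying over the two
counts gives
\[
  \sum_y\sqrt{P_+(y)P_-(y)}=\exp\bigl(-2\tau(1-\sqrt{1-\theta^2})\bigr)
  \ge1-2\tau\theta^2 .
\]
Consequently $\rho\le4\tau\theta^2\le4c_1=e^{-2/\gamma}$.

\emph{One recommendation.}
Fix $\ell$, and let $y_1,\dots,y_d$ be its $d$ pairs of counts. If $\xi^\ell$ is
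uniform, their law is $P_0^{\otimes d}$. If $\xi^\ell\sim\pi$, their density
with respect to $P_0^{\otimes d}$ is
\[
  \E_{\xi\sim\pi}\prod_{j=1}^d\bigl(1+\xi_jg(y_j)\bigr)
  =1+\sum_{|S|>D}\E_\pi[\xi^S]\prod_{j\in S}g(y_j),
\]
because $\pi$ is $D$-wise uniform. Under $P_0^{\otimes d}$, the products
$\prod_{j\in S}g(y_j)$ are orthogonal and have second moments $\rho^{|S|}$. The
$\chi^2$ divergence of the second law from the first is thus
\[
  \sum_{|S|>D}\bigl(\E_\pi[\xi^S]\bigr)^2\rho^{|S|}
  \le2^d\rho^{\gamma d}\le2^de^{-2d}\le e^{-d}\le m^{-24}.
\]

\emph{All recommendations.}
Under either prior, the counts for different $\ell$ are independent. Since
$b\le m$,
\[
  \chi^2(Q_\pi\|Q_0)\le(1+m^{-24})^m-1\le2m^{-23},
\]
and hence $\TV(Q_0,Q_\pi)\le1/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:players}]
Form $h=\lfloor n/2\rfloor$ pairs of players. In pair $j$, the first player
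chooses $y_j\in\{\pm1\}$ and always receives $0$. The second player either plays
safe and receives $1/2$, or bets and receives $(1+y_j)/2$. Under $\mu_0$, all
second players play safe, and the $y_j$ are independent and uniform. This is a
Nash equilibrium. The product distribution $\mu_j$ differs from $\mu_0$ only in
that $\E[y_j]=\theta$, where $\theta=3\eps$. Both of its gaps equal
$\theta/2>\eps$.

Let $L_j$ be the density of $\mu_j^{\otimes k}$ with respect to
$\mu_0^{\otimes k}$. Under $\mu_0^{\otimes k}$, the $L_j$ are independent, with
mean $1$ and second moment $(1+\theta^2)^k$. If $k\le\log(1+h)/(4\theta^2)$,
then
\[
  \chi^2\Bigl(\frac1h\sum_{j=1}^h\mu_j^{\otimes k}\,\Big\|\,
  \mu_0^{\otimes k}\Bigr)
  =\frac{(1+\theta^2)^k-1}{h}\le\frac{(1+h)^{1/4}-1}{h}\le\frac14 .
\]
The total variation distance is then at most $1/4$, whereas an $\eps$-test would
force it to be at least $1/3$. Since $1+h\ge\sqrt n$, every test needs more than
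$\log n/(72\eps^2)$ samples.
\end{proof}

\subsection{Proofs for Section~\ref{sec:many}}\label{sec:pf-many}

\begin{proof}[Proof of Lemma~\ref{lem:signed}]
Let $p=\lfloor\log n/(4C_*)\rfloor$. Since $n/2\le|Y|\le n$, we have
$p_0\le p\le|Y|$ for large $n$. Put $\eta_k=c_*\min\{1,\sqrt{p/k}\}$. Let $z$
have at most $k$ nonzero entries, and let $z^*$ be the nonincreasing
rearrangement of their absolute values, padded with zeros. By Cauchy--Schwarz,
\[
  \kappa_p(z^*)\ge\sum_{j\le p}z^*_j+\sqrt{p/k}\sum_{j>p}z^*_j
  \ge\min\{1,\sqrt{p/k}\}\,\norm z_1 .
\]
For uniform $x\in\{\pm1\}^Y$, the variables $\ip xz$ and $\ip x{z^*}$ have the
same law. Lemma~\ref{lem:tail} therefore gives
\[
  \Prb\bigl[\ip xz\ge\eta_k\norm z_1\bigr]\ge e^{-C_*p}\ge n^{-1/4}.
\]

Fix $k\le\sqrt n$ and a set $J\subseteq Y$ of size $k$. Apply
Lemma~\ref{lem:net} to the functions $x\mapsto\ip xz$ with $z$ supported on $J$,
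using the norm $\norm z_1$, the $R$ rows of $A$, and the values $L=1$,
$\eta=\eta_k$ and $q=n^{-1/4}$. There are at most $n^k$ choices of $J$, and
$\eta_k\ge c_*n^{-1/4}$. The total failure probability is at most
\[
  \sum_{k\le\sqrt n}n^k(1+4/\eta_k)^k\exp(-Rn^{-1/4})
  \le\exp\bigl(O(\sqrt n\log n)-\Omega(n^{3/4}/\log n)\bigr),
\]
which is below $\exp(-n^{2/3})$ for large $n$. Outside this event,
$\max_r\ip{A_r}{z}\ge\eta_k\norm z_1/2$ for all the vectors in question. The
lemma follows because $p=\Theta(\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $H$ denote Shannon entropy in bits, and put
$\alpha_t=\Prb_\mu[X_t=1\mid X_{-t}]$. By concavity, the binary entropy of
$\alpha\in[0,1]$ is at least $2\min\{\alpha,1-\alpha\}$. Therefore
\[
  1-\norm{z^t}_1=1-\E|2\alpha_t-1|=\E\bigl[2\min\{\alpha_t,1-\alpha_t\}\bigr]
  \le H(X_t\mid X_{-t})\le H(X_t\mid X_1,\dots,X_{t-1}).
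\]
By the chain rule, the right-hand sides sum to $H(X_1,\dots,X_s)$. This is at
most $\log_2k$, because $(X_1,\dots,X_s)$ takes at most $k$ values.
\end{proof}

\end{document}
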